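\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Excursions of excited random walks]{Excursions of excited random walks via Dynkin's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kosygina and Zerner found the exact tail asymptotics of the depth and the duration of finite excursions of excited random walks on $\Z$, in terms of the drift parameter $\delta$. We give a short, self-contained proof of their theorem. We insert one explicit function, an incomplete gamma function, into Dynkin's formula for the associated branching process, and we sum the errors with the help of two Lyapunov functions. The same computation treats depth and duration, both for $\delta<1$ and for $\delta>1$. It needs no functional limit theorem, no stochastic calculus, no conditioned process and no overshoot estimate.
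\end{abstract}
\maketitle

\section{Introduction}
How long does a random walk take to come back to its starting point, if it comes back at all? For excited random walks (ERWs) on $\Z$ this was answered by Kosygina and Zerner \cite{KZ14}. Their result shows that an ERW can have non-zero speed although its return time, conditioned to be finite, has infinite mean. The purpose of this paper is to prove their theorem by elementary means. We begin with the model.

A {\em cookie environment} is an array $\om=(\om(z,i))_{z\in\Z,i\in\N}$ of numbers in $[0,1]$. Given $\om$, the ERW $X=(X_n)_{n\ge0}$ leaves the site $z$ after its $i$-th visit there by a step to $z+1$ with probability $\om(z,i)$, and by a step to $z-1$ otherwise. The environment is random. Its law $\PP$, with expectation $\EE$, is subject to the three hypotheses of \cite{KZ14}, in which $M$ is a fixed non-negative integer:
\begin{gather}
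\text{the stacks $\om(z,\cdot)$, $z\in\Z$, are i.i.d.\ with some law $\nu$;}\tag{IID}\\
\PP[\forall i:\ \om(0,i)>0]>0\quad\text{and}\quad\PP[\forall i:\ \om(0,i)<1]>0;\tag{WEL}\\
\PP[\forall i>M:\ \om(0,i)=1/2]=1.\tag{BD$_{\mathrm M}$}
\end{gather}
We may and do take $M\ge1$. We write $P_x$ for the law of the walk started at $x$ and averaged over $\om$, and we put
\[
\delta:=\EE\Big[\sum_{i=1}^M(2\om(0,i)-1)\Big].
\]
Let $T_k:=\inf\{n\ge0: X_n=k\}$ and $R:=\inf\{n\ge1: X_n=X_0\}$.

\begin{theorem}\label{main}{\bf (Depth, duration and return time, \cite{KZ14})}
If $\delta\ne1$ then there are $c_1(\nu),c_2(\nu)\in(0,\infty)$ such that
\begin{align}
\lim_{n\to\infty}n^{|\delta-1|}\,P_1[T_n<T_0<\infty]&=c_1,\label{depth}\\
\lim_{n\to\infty}n^{|\delta-1|/2}\,P_1[n<T_0<\infty]&=c_2.\label{duration}
\end{align}
If $|\delta|\ne1$ then there is $c_3(\nu)\in(0,\infty)$ such that
\begin{equation}\label{return}
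\lim_{n\to\infty}n^{||\delta|-1|/2}\,P_0[n<R<\infty]=c_3.
\end{equation}
In the remaining cases we have, for all $\eps>0$,
\begin{align}
\lim_{n\to\infty}n^\eps P_1[T_n<T_0]=\lim_{n\to\infty}n^\eps P_1[T_0>n]&=\infty&&\text{if }\delta=1,\label{crit1}\\
\lim_{n\to\infty}n^\eps P_0[R>n]&=\infty&&\text{if }|\delta|=1.\label{crit2}
\end{align}
\end{theorem}
For $|\delta|=1$ one has $R<\infty$ a.s.\ \cite[Th.\ 1]{KZ08}. Summing the tails therefore gives the criterion of \cite{KZ14} for strong transience: $E_0[R,R<\infty]$ is finite exactly when $|\delta|>3$.

\begin{remark}{\rm {\bf (Case $|\delta|=1$)} In \cite{KZ14}, relation (\ref{return}) is stated for all $\delta\neq1$. It cannot hold for $\delta=-1$, where the exponent vanishes while the probability tends to $0$. This value belongs in (\ref{crit2}) instead. The correction is due to Dolgopyat and Kosygina \cite{DK15}. They also showed that the probabilities in (\ref{crit1}) and (\ref{crit2}) are asymptotic to multiples of $1/\ln n$, a refinement which we do not reprove.}
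\end{remark}

Like the original proof, ours starts from the branching process (BP) $V$ which counts the upcrossings of an excursion. Depth and duration correspond to the extinction time and the total progeny of $V$. In \cite{KZ14} the tails of these two variables are obtained from functional limit theorems, first for $V$ and then, through the Doob and Girsanov transforms, for $V$ conditioned on extinction. To pass from macroscopic starting points to $V_0=1$, that proof uses the estimates of Kosygina and Mountford \cite{KM11} on overshoots, on exit probabilities along geometric scales and on occupation times, together with their conditioned analogues. The later papers \cite{DK15} and \cite{KP17} build on the same method.

Here the limiting squared Bessel process serves only to suggest a function $u$. The argument has three parts.
\begin{itemize}
\item[(i)] By Taylor's formula, $u$ is almost space-time harmonic for $V$. Dynkin's formula then expresses the tail at $t$ as $u(1,t)$ plus a sum of errors.
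\item[(ii)] The errors made before time $t/2$, suitably normalized, converge by dominated convergence. This produces the limiting constant.
\item[(iii)] The later errors are, on average over $t$, negligible compared with the tail itself. Since the tail is monotone, such an averaged bound is enough.
\end{itemize}
Beyond calculus, the proof of Theorem \ref{main} uses only the Markov property and the basic theorems on discrete-time martingales.

Several ingredients are borrowed. The description of excursions by BPs goes back to Harris \cite{Har52} and was developed for ERWs in \cite{BS08} and \cite{KZ08}. Substituting a solution of the limiting parabolic equation into a discrete process is a classical device of Lindeberg, Petrovsky and Khinchin, see \cite{Khi33}. Varopoulos \cite{Var99} used it to bound survival probabilities in cones. Lyapunov functions of the kind used below originate with Lamperti \cite{Lam60}. They have been applied to the recurrence of ERWs \cite{KOS16}, to tail exponents of excursion functionals \cite{HMW13} and, in combination with a Doob transform, to strong transience of chains with bounded jumps \cite{LMW22}. The harmonic function in Lemma \ref{Hpos} is constructed as in \cite{DW15} and \cite{DKW13}. The use of monotonicity in Proposition \ref{har} and the reductions in Section \ref{final} follow \cite{KZ14}.

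Outside the ERW literature, the closest result known to us is due to Denisov, Korshunov and Wachtel \cite{DKW25}, who obtain exact tails of return times of recurrent Lamperti chains by a change of measure. Since $\sqrt V$ is of Lamperti type, this corresponds to (\ref{depth}) for $\delta<1$. What we contribute is the argument (i)--(iii), which gives all cases at once from one-step estimates.

The paper is organized as follows. Section \ref{bp} introduces $V$. Section \ref{gen} compares its generator with a differential operator. Section \ref{lyap} deals with the extinction probability and two occupation sums. Parts (i)--(iii) are carried out in Section \ref{tails}, and Theorem \ref{main} is deduced in Section \ref{final}.

{\bf Notation.} We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. The letters $c$ and $C$ denote positive finite constants which may change from line to line. These constants, and those implied by $O(\cdot)$, may depend on $\nu$ and on the parameters $\ell,m,p,r,\theta$ below. Dependence on $\eps$ is shown by a subscript.

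\section{Excursions and the forward branching process}\label{bp}
We realize the walk by coin tosses, as in \cite[Section 4]{KZ08}. Given $\om$, toss independent coins, the $i$-th coin at site $k$ being a success with probability $\om(k,i)$. After its $i$-th visit to $k$ the walk steps to the right if this coin is a success and to the left if it is a failure.

Let $S_k(x)$ be the number of successes at site $k$ before the $x$-th failure, and let $S_k(0):=0$. Under the averaged measure $S_1,S_2,\ldots$ are i.i.d.\ non-decreasing maps from $\N_0$ to $\N_0$. Hence
\[
V_k:=S_k(V_{k-1}),\qquad k\ge1,
\]
defines a Markov chain which is absorbed at $0$ and is monotone in $V_0$. In statements about $V$ the subscript in $P_x$ and $E_x$ means that $V_0=x$. Put
\[
\si_y:=\inf\{k\ge0: V_k\le y\}\qquad\text{and}\qquad\si:=\si_0.
\]

\begin{prop}\label{coup}{\bf (Coupling)} Let $X_0=V_0=1$. Then a.s., for all $n\in\N$,
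\[
T_n<T_0\iff\si\ge n,\qquad\text{and}\qquad T_0=2\sum_{k<\si}V_k-1.
\]
In particular, $T_0<\infty$ iff $\si<\infty$.
\end{prop}
\begin{proof}
Let $U_0:=1$ and, for $k\ge1$, let $U_k$ count the steps from $k$ to $k+1$ before $T_0$. Whenever the walk is at $k\ge 1$ before $T_0$, it has so far made fewer than $U_{k-1}$ steps from $k$ to $k-1$. By induction, $U_k\le S_k(U_{k-1})\le V_k<\infty$ for all $k\ge1$.

If $T_0=\infty$ then the walk makes infinitely many steps to the right, but only finitely many from each site. Hence it is unbounded. Thus $T_n<\infty$ and $V_n\ge U_n\ge1$ for all $n\in\N$, and both claims hold.

If $T_0<\infty$ then up to time $T_0$ there are exactly $U_{k-1}$ steps from $k$ to $k-1$, and the last step from each visited site $k\ge1$ goes to the left. Hence $U_k=S_k(U_{k-1})$ for all $k\ge1$, i.e.\ $U=V$. It follows that $\si=\max_{n<T_0}X_n$ and that $T_0=\sum_{k\ge1}V_k+\sum_{k\ge0}V_k$.
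\end{proof}

Apart from monotonicity, the next lemma is all we need to know about $V$.

\begin{lemma}\label{step}{\bf (One step of $V$)} We have
\begin{equation}\label{ell}
P_x[V_1=0]>0\quad\text{for }x\ge1,\qquad P_1[V_1=x]>0\quad\text{for }x\ge M.
\end{equation}
The increment $\Delta:=V_1-V_0$ satisfies, for $x,\ell\in\N$,
\begin{equation}\label{mom}
E_x[\Delta]=\delta+O(1/x),\quad E_x[\Delta^2]=2x+O(1),\quad E_x[|\Delta|^\ell]=O(x^{\ell/2}).
\end{equation}
\end{lemma}
\begin{proof}
The two probabilities in (\ref{ell}) equal $\EE[\prod_{i\le x}(1-\om(0,i))]$ and $\frac12\EE[\prod_{i\le x}\om(0,i)]$, which are positive by (WEL).

Let $B$ be the number of failures among the first $M$ tosses at site 1. Then $M-2B$ has mean $\delta$. For $x\ge M$,
\[
S_1(x)-x=M-2B+\sum_{i=1}^{x-B}(\xi_i-1),
\]
where the $\xi_i$ are the lengths of the successive runs of successes after toss $M$. They are independent of $B$ and i.i.d.\ geometric with mean 1 and variance 2. This gives the first two claims in (\ref{mom}). It suffices to prove the third one for even $\ell$. When the $\ell$-th power of the last sum is expanded, only those terms in which no index occurs exactly once have non-zero mean, and there are $O(x^{\ell/2})$ of them. The finitely many $x<M$ affect only the constants, because $0\le S_1(x)\le S_1(M)$.
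\end{proof}

\section{Approximation of the generator}\label{gen}
We compare the two operators
\[
Lf(x):=E_x[f(V_1)]-f(x)\qquad\text{and}\qquad\LL f(x):=xf''(x)+\delta f'(x).
\]
By (\ref{mom}) every $V_k$ has finite moments of all orders. So Dynkin's formula
\begin{equation}\label{dynkin}
E_x[f(V_K)]=f(x)+E_x\Big[\sum_{k<K}Lf(V_k)\Big]
\end{equation}
holds for all bounded stopping times $K$ and all $f$ of at most polynomial growth on $\N_0$.

\begin{lemma}\label{taylor}{\bf (Taylor estimate)} Fix $m\in\N$ and $\theta\in(0,1)$. Let $x\in\N$ and $b>0$, and let $f:[0,\infty)\to\R$ be $C^3$ on $[\theta x,2x]$ with
\begin{align*}
x^j|f^{(j)}(z)|&\le b&&\text{for }z\in[\theta x,2x],\ 0\le j\le3,\\
|f(z)|&\le b\,(x+z)^m&&\text{for }z\in\N_0.
\end{align*}
Then $|Lf(x)-\LL f(x)|\le Cb\,x^{-3/2}$, where $C$ depends only on $\nu$, $m$ and $\theta$.
\end{lemma}
\begin{proof}
We may assume $b=1$. Consider
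\[
\rho:=f(x+\Delta)-f(x)-\Delta f'(x)-\tfrac12\Delta^2f''(x).
\]
If $|\Delta/x|\le1-\theta$ then $|\rho|\le|\Delta/x|^3$ by Taylor's formula. Otherwise each of the four terms of $\rho$ is at most $Cx^m|\Delta/x|^{2m+3}$ in absolute value. By (\ref{mom}) both bounds have expectation $O(x^{-3/2})$. Again by (\ref{mom}),
\[
Lf(x)-E_x[\rho]=E_x[\Delta]f'(x)+\tfrac12E_x[\Delta^2]f''(x)=\LL f(x)+O(x^{-2}).\qedhere
\]
\end{proof}

From now until the end of Section \ref{tails} we assume $\delta\ne1$, and we put
\[
\al:=0\wedge(1-\delta),\qquad\be:=0\vee(1-\delta).
\]
Then $\be-\al=|\delta-1|>0$ and
\begin{equation}\label{factor}
x\LL=(x\partial_x-\al)(x\partial_x-\be).
\end{equation}
For $r\in\R$, including $r=0$, let $\pi_r(z):=z^r$ for $z>0$ and $\pi_r(0):=0$. Since $(z/x)^r\le(x+z)^{|r|}$ for $x,z\in\N$, Lemma \ref{taylor} applies with $b=Cx^r$ and gives
\begin{equation}\label{power}
L\pi_r(x)=(r-\al)(r-\be)x^{r-1}+O(x^{r-3/2}),\qquad x\in\N.
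\end{equation}
In particular, the functions $f_\pm:=2\pi_\al\pm\pi_{\al-1/4}$ satisfy
\begin{equation}\label{fpm}
Lf_\pm(x)=\pm\kappa\,x^{\al-5/4}+O(x^{\al-3/2}),\qquad\kappa:=\tfrac14\big(\be-\al+\tfrac14\big)>0.
\end{equation}
Note that $z^\al\le f_\pm(z)\le3z^\al$ for $z\ge1$.

\section{Extinction probability and occupation sums}\label{lyap}
The solutions $x^\al$ and $x^\be$ of $\LL f=0$ have discrete counterparts $h$ and $H$. The first is the extinction probability $h(x):=P_x[\si<\infty]$, which is positive and non-increasing.

\begin{prop}\label{har}{\bf (Extinction probability)} The limit $c_h:=\lim_{x\to\infty}x^{-\al}h(x)$ exists in $(0,\infty)$. In particular, $cx^\al\le h(x)\le Cx^\al$ for all $x\in\N$.
\end{prop}
\begin{proof}
By (\ref{ell}) every state $x\ge1$ is transient. Hence $V_k\to\infty$ a.s.\ on $\{\si=\infty\}$.

Let $\delta<1$, so that $\al=0<\be$. By (\ref{power}), if $y$ is large then $\pi_{\be/2}(V_{k\wedge\si_y})$ is a non-negative supermartingale, and so it does not tend to infinity. Thus $\si_y<\infty$ a.s.\ for every starting point. By the Markov property $V_k\le y$ infinitely often. Therefore $h\equiv1$.

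Let $\delta>1$, so that $\al<0$. Fix $\theta\in(0,1)$ and, for an integer $y\ge1/\theta$, put $F_\pm(z):=f_\pm(z\vee\theta y)$. These functions are bounded by 3, and for $x>y$ they agree with $f_\pm$ on $[\theta x,2x]$. Lemma \ref{taylor} with $b=Cx^\al$ and $m\ge|\al|$ shows that (\ref{fpm}) also holds for $F_\pm$ and all $x>y$, with a constant which does not depend on $y$. So, for all large $y$, $F_+(V_{k\wedge\si_y})$ is a bounded submartingale and $F_-(V_{k\wedge\si_y})$ is a bounded supermartingale. Both tend to 0 on $\{\si_y=\infty\}$. On $[0,y]$ we have $F_+\le f_+(\theta y)$ and $F_-\ge y^\al$. Letting $k\to\infty$ we obtain
\[
\frac{f_+(x)}{f_+(\theta y)}\le P_x[\si_y<\infty]\le\frac{f_-(x)}{y^\al},\qquad x>y.
\]
Since $h$ is non-increasing, $h(y)P_x[\si_y<\infty]\le h(x)\le P_x[\si_y<\infty]$. Consequently,
\[
0<\frac{2h(y)}{f_+(\theta y)}\le\liminf_{x\to\infty}x^{-\al}h(x)\le\limsup_{x\to\infty}x^{-\al}h(x)\le2y^{-\al}<\infty.
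\]
As $y\to\infty$ we have $f_+(\theta y)\sim2\theta^\al y^\al$. So the second inequality shows that the lower limit is at least $\theta^{-\al}$ times the upper limit. Now let $\theta\nearrow1$.
\end{proof}

\begin{lemma}\label{green}{\bf (Occupation sums)} There is $r<\be$ such that for all $x\in\N$,
\begin{align}
E_x\Big[\sum_{k<\si}V_k^{\al-5/4}\Big]&\le Ch(x),\label{g1}\\
E_x\Big[\sum_{k<\si}V_k^{\be-3/2}\Big]&\le Cx^r.\label{g2}
\end{align}
\end{lemma}
\begin{proof}
Choose $r\in(\al,\be)$ with $r\ge\be-1/2$. Let $(f,q)$ be either $(f_-,\al-5/4)$ or $(\pi_r,r-1)$. Then $f\ge0$ on $\N_0$ and, by (\ref{fpm}) or (\ref{power}), $Lf(z)\le-cz^q$ for all large $z$. By (\ref{ell}) there is therefore $C$ such that
\[
Lf(z)\le-cz^q+CP_z[V_1=0]\qquad\text{for all }z\in\N.
\]
Now (\ref{dynkin}) with $K=n\wedge\si$ yields
\[
c\,E_x\Big[\sum_{k<n\wedge\si}V_k^q\Big]\le f(x)+CP_x[\si\le n]\le f(x)+Ch(x).
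\]
By Proposition \ref{har} the right-hand side is at most $Ch(x)$ in the first case and at most $Cx^r$ in the second. Let $n\to\infty$ and note that $r-1\ge\be-3/2$.
\end{proof}

\begin{lemma}\label{Hpos}{\bf (The function $H$)} For $x\in\N$ the expression
\[
H(x):=x^\be+E_x\Big[\sum_{k<\si}L\pi_\be(V_k)\Big]
\]
converges absolutely, and $H(1)>0$.
\end{lemma}
\begin{proof}
By (\ref{power}), $|L\pi_\be(z)|\le Cz^{\be-3/2}$. So (\ref{g2}) gives absolute convergence, and also $H(x)\ge x^\be-Cx^r>0$ for large $x$. By (\ref{dynkin}), $H(x)=\lim_nE_x[\pi_\be(V_n)]$. The Markov property then implies $H(1)\ge P_1[V_1=x]H(x)$, which is positive for large $x$ by (\ref{ell}).
\end{proof}

\section{Asymptotics of extinction time and total progeny}\label{tails}
Fix $p\in\{1,2\}$ and put
\[
\ga:=\frac{|\delta-1|}{p}=\frac{\be-\al}p,\qquad A_k:=\sum_{j<k}V_j^{p-1}\quad(0\le k\le\si).
\]
We regard $A_k$ as a clock. Its final value $A_\si$ is the extinction time if $p=1$ and the total progeny if $p=2$. In both cases $A_\si<\infty$ iff $\si<\infty$. This section is devoted to the following result.

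\begin{theorem}\label{tail}{\bf (Tail of $A_\si$)} Let $\delta\ne1$ and $c_*:=c_h\,p^{-2\ga}/\Gamma(\ga+1)$. Then
\[
\lim_{t\to\infty}t^\ga P_1[t\le A_\si<\infty]=c_*H(1)\in(0,\infty).
\]
\end{theorem}

As an approximation to $P_x[s\le A_\si<\infty]$ we take, for real $x,s>0$,
\[
u(x,s):=c_h\,x^\al\,\Phi\Big(\frac{x^p}{p^2s}\Big),\qquad\text{where}\quad\Phi(w):=\frac1{\Gamma(\ga)}\int_0^wv^{\ga-1}e^{-v}\,dv,
\]
and we set $u(0,s):=0$. This choice is suggested by the fact that the hitting time of 0 by a Bessel process has an inverse gamma law, see \cite{GY03}, but we shall not use that fact. The error made in one step is
\[
d(x,s):=E_x[u(V_1,s)]-u(x,s+x^{p-1}),\qquad x\in\N,\ s>0.
\]

\begin{lemma}\label{err}{\bf (One-step error)} For all $x\in\N$ and $s>0$,
\begin{equation}\label{dbound}
|d(x,s)|\le Cx^{-3/2}\,b(x,s),\qquad\text{where}\quad b(x,s):=x^\al\wedge(x^\be s^{-\ga}).
\end{equation}
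Moreover, for every $x\in\N$,
\begin{equation}\label{dlim}
\lim_{s\to\infty}s^\ga u(x,s)=c_*x^\be,\qquad\lim_{s\to\infty}s^\ga d(x,s)=c_*L\pi_\be(x).
\end{equation}
\end{lemma}
\begin{proof}
On functions of $w=x^p/(p^2s)$ the operator $x\partial_x$ acts as $pw\partial_w$, and $x^p\partial_s$ acts as $-p^2w^2\partial_w$. Since $w\Phi'(w)=w^\ga e^{-w}/\Gamma(\ga)$, we get from (\ref{factor}) that
\begin{equation}\label{pde}
x\LL u=c_hx^\al p^2(w\partial_w-\ga)(w\Phi')=-c_hx^\al p^2w^2\Phi'=x^p\partial_su.
\end{equation}
Applying $w\partial_w$ or $w^2\partial_w$ to $\Phi$ one or more times produces a polynomial times $w^\ga e^{-w}$. Like $\Phi$ itself, such a function is $O(1\wedge w^\ga)$. Hence, for all real $x,s>0$ and $0\le j\le 3$,
\begin{equation}\label{der}
x^j|\partial_x^ju(x,s)|\le Cb(x,s)\qquad\text{and}\qquad x^{2p}|\partial_s^2u(x,s)|\le Cb(x,s).
\end{equation}
We also have $b(z,s)\le\big((z/x)^\al\vee(z/x)^\be\big)\,b(x,s)$. So Lemma \ref{taylor} applies to $u(\cdot,s)$ with $\theta=1/2$, $m\ge|\delta-1|$ and $b=Cb(x,s)$. Together with (\ref{pde}) it gives
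\[
E_x[u(V_1,s)]-u(x,s)=x^{p-1}\partial_su(x,s)+O\big(x^{-3/2}b(x,s)\big).
\]
Since $b(x,\cdot)$ is non-increasing, Taylor's formula in $s$ and (\ref{der}) give
\[
u(x,s+x^{p-1})-u(x,s)=x^{p-1}\partial_su(x,s)+O\big(x^{-2}b(x,s)\big).
\]
Subtracting these two relations proves (\ref{dbound}).

The first limit in (\ref{dlim}) holds because $\Phi(w)\sim w^\ga/\Gamma(\ga+1)$ as $w\searrow0$. The second follows from the first by dominated convergence, since $0\le s^\ga u(V_1,s)\le C\pi_\be(V_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
For $t>0$ let $G(t):=P_1[t\le A_\si<\infty]$. Let $K_t$ be the first $k<\si$ with $A_{k+1}\ge t$, and let $K_t:=\si$ if there is no such $k$. This is a stopping time, because $A_{k+1}$ is determined by $V_0,\ldots,V_k$. It is non-decreasing in $t$ and satisfies $K_t\le A_{K_t}<t$. Since $\{K_t<\si\}=\{A_\si\ge t\}$, the strong Markov property gives
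\begin{equation}\label{Gh}
G(t)=E_1[h(V_{K_t}),\,K_t<\si].
\end{equation}
On $\{k<K_t\}$ the increment of $u(V_k,t-A_k)$ from time $k$ to time $k+1$ has conditional mean $d(V_k,t-A_{k+1})$. As $u(0,\cdot)=0$, Dynkin's formula for the pair $(V_k,A_k)$ reads
\[
E_1[u(V_{K_t},t-A_{K_t}),\,K_t<\si]=u(1,t)+E_1\Big[\sum_{k<K_t}d(V_k,t-A_{k+1})\Big].
\]
Comparing this with (\ref{Gh}) we find that $G=G_1+G_2$, where
\begin{align*}
G_1(t)&:=u(1,t)+E_1\Big[\sum_{k<K_{t/2}}d(V_k,t-A_{k+1})\Big],\\
G_2(t)&:=E_1\Big[\sum_{K_{t/2}\le k<K_t}d(V_k,t-A_{k+1})\Big]\\
&\qquad+E_1\big[h(V_{K_t})-u(V_{K_t},t-A_{K_t}),\,K_t<\si\big].
\end{align*}

\textit{The early errors.} If $k<K_{t/2}$ then $t-A_{k+1}>t/2$, and so by (\ref{dbound}),
\[
t^\ga|d(V_k,t-A_{k+1})|\le CV_k^{\be-3/2}.
\]
By (\ref{g2}) the sum of these bounds over $k<\si$ is integrable. Every fixed $k<\si$ satisfies $k<K_{t/2}$ for large $t$. Hence (\ref{dlim}) and dominated convergence yield
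\begin{equation}\label{G1}
\lim_{t\to\infty}t^\ga G_1(t)=c_*+c_*E_1\Big[\sum_{k<\si}L\pi_\be(V_k)\Big]=c_*H(1).
\end{equation}

\textit{The late errors.} We claim that
\begin{equation}\label{G2}
\frac1\tau\int_\tau^{2\tau}|G_2(t)|\,dt\le o(1)\,G(\tau/2)\qquad\text{as }\tau\to\infty.
\end{equation}
Fix $\eps>0$. There is $y\in\N$ such that for all integers $x>y$,
\begin{align*}
|d(x,s)|&\le\eps x^{\al-5/4}&&\text{for all }s>0,\\
|h(x)-u(x,s)|&\le\eps h(x)&&\text{for }0<s\le x^{p-1}.
\end{align*}
The first bound comes from (\ref{dbound}). The second comes from Proposition \ref{har}, because for such $s$ the argument of $\Phi$ is at least $x/4$. It applies to the last term of $G_2$, since $0<t-A_{K_t}\le V_{K_t}^{p-1}$ on $\{K_t<\si\}$.

It remains to consider the states $1\le x\le y$. For them (\ref{dbound}) gives $|d(x,s)|\le C_\eps(1+s)^{-\ga}$. If $V_{K_t}$ is such a state, then $|t-A_{K_t+1}|\le y$ and the difference in the last term of $G_2$ is at most $1+c_h$ in absolute value. Altogether,
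\begin{equation}\label{late}
|G_2(t)|\le\eps G(t)+E_1\Big[\sum_{K_{t/2}\le k<\si}V_k^{\al-5/4}\Big(\eps+\frac{C_\eps}{(1+|t-A_{k+1}|)^{\ga}}\Big)\Big].
\end{equation}
For $t\in[\tau,2\tau]$ the right-hand side can only grow if we replace $G(t)$ by $G(\tau/2)$ and $K_{t/2}$ by $K_{\tau/2}$. We do so and then average over $t$. For all large $\tau$,
\[
\sup_{a\in\R}\frac1\tau\int_\tau^{2\tau}\frac{C_\eps\,dt}{(1+|t-a|)^\ga}\le\frac{2C_\eps}\tau\int_0^\tau\frac{ds}{(1+s)^\ga}\le\eps.
\]
By the strong Markov property at $K_{\tau/2}$, (\ref{g1}) and (\ref{Gh}),
\[
E_1\Big[\sum_{K_{\tau/2}\le k<\si}V_k^{\al-5/4}\Big]\le CG(\tau/2).
\]
So for large $\tau$ the left-hand side of (\ref{G2}) is at most $(1+2C)\eps\,G(\tau/2)$. As $C$ does not depend on $\eps$, this proves (\ref{G2}).

\textit{Conclusion.} Put $Q(t):=t^\ga G(t)$. Since $G$ is non-increasing, (\ref{G1}) and (\ref{G2}) imply
\[
G(2\tau)\le\frac1\tau\int_\tau^{2\tau}G(t)\,dt\le C\tau^{-\ga}+o(1)\,G(\tau/2)\qquad\text{as }\tau\to\infty.
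\]
Thus there is $t_0>0$ such that $Q(4t)\le C+Q(t)/2$ for all $t\ge t_0$. As $Q$ is bounded on $(0,4t_0]$, iteration shows that it is bounded on $(0,\infty)$. The right-hand side of (\ref{G2}) is therefore $o(\tau^{-\ga})$.

Now fix $\la\in(1,2]$. The average of $G$ over $[\tau,\la\tau]$ lies between $G(\la\tau)$ and $G(\tau)$, and it differs from the average of $G_1$ by $o(\tau^{-\ga})$. By (\ref{G1}),
\[
\la^{-\ga}c_*H(1)\le\liminf_{t\to\infty}Q(t)\le\limsup_{t\to\infty}Q(t)\le\la^\ga c_*H(1).
\]
Letting $\la\searrow1$ shows that $Q(t)\to c_*H(1)$. This limit is positive and finite by Proposition \ref{har} and Lemma \ref{Hpos}.
\end{proof}

\section{Proof of the main result}\label{final}
\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta\ne1$. By Proposition \ref{coup},
\begin{align*}
P_1[T_n<T_0<\infty]&=P_1[n\le\si<\infty],\\
P_1[n<T_0<\infty]&=P_1\Big[\frac n2+1\le\sum_{k<\si}V_k<\infty\Big].
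\end{align*}
So Theorem \ref{tail}, for $p=1$ and for $p=2$, gives (\ref{depth}) and (\ref{duration}) with
\begin{equation}\label{const}
c_1=\frac{c_hH(1)}{\Gamma(1+|\delta-1|)},\qquad c_2=\frac{c_hH(1)}{2^{|\delta-1|/2}\,\Gamma(1+|\delta-1|/2)}.
\end{equation}

Let $\delta=1$ and $\eps>0$. Choose $q\in(0,1)$ with $q(M+1)<\eps$. Mark each site independently with probability $q$, and turn the first $M$ tosses at every marked site into failures. The modified tosses are those of an environment in which the first $M$ cookies at the marked sites equal 0. This environment satisfies (IID), (WEL) and (BD$_{\mathrm M}$), and its drift parameter is $1-q(M+1)$. The modification can only decrease the maps $S_k$. As these maps are non-decreasing, it can only decrease $V$ and $\si$. Applying Theorem \ref{tail} to the modified process we get, for large $n$,
\[
P_1[T_n<T_0]=P_1[\si\ge n]\ge c_\eps\,n^{-q(M+1)}.
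\]
Since $P_1[T_0>n]\ge P_1[T_{n+1}<T_0]$, this proves (\ref{crit1}).

Finally we turn to $R$. Between time 1 and time $R$ the walk started at 0 uses no cookie at 0. Hence by (IID), for every $I\subseteq\N\cup\{\infty\}$,
\[
P_0[R-1\in I]=\EE[\om(0,1)]\,P_1[T_0\in I]+\EE[1-\om(0,1)]\,P_{-1}[T_0\in I].
\]
Both coefficients are positive by (WEL). The reflected walk $-X$ is an ERW in the environment $(1-\om(-z,i))_{z,i}$, which satisfies our hypotheses with drift parameter $-\delta$. If $|\delta|\ne1$ then (\ref{duration}) applies to both terms, and (\ref{return}) follows because $|\delta-1|\wedge|\delta+1|=||\delta|-1|$. If $|\delta|=1$ then (\ref{crit1}) applies to one of the two terms, which gives (\ref{crit2}).
\end{proof}

\begin{remark}{\rm {\bf (Simple random walk)} Without cookies $\delta=0$ and $V$ is a martingale, so that $c_h=H(1)=1$. Then (\ref{const}) reduces to the classical values $c_1=1$ and $c_2=\sqrt{2/\pi}$.}
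\end{remark}

\begin{thebibliography}{HMW13}

\bibitem[BS08]{BS08} A.-L.\ Basdevant and A.\ Singh. On the speed of a cookie random walk. {\em Probab.\ Theory Related Fields} {\bf 141} (2008), 625--645.

\bibitem[DKW13]{DKW13} D.\ Denisov, D.\ Korshunov and V.\ Wachtel. Potential analysis for positive recurrent Markov chains with asymptotically zero drift: power-type asymptotics. {\em Stochastic Process.\ Appl.} {\bf 123} (2013), 3027--3051.

\bibitem[DKW25]{DKW25} D.\ Denisov, D.\ Korshunov and V.\ Wachtel. {\em Markov Chains with Asymptotically Zero Drift: Lamperti's Problem.} Cambridge University Press, 2025. See also arXiv:1612.01592.

\bibitem[DW15]{DW15} D.\ Denisov and V.\ Wachtel. Random walks in cones. {\em Ann.\ Probab.} {\bf 43} (2015), 992--1044.

\bibitem[DK15]{DK15} D.\ Dolgopyat and E.\ Kosygina. Excursions and occupation times of critical excited random walks. {\em ALEA} {\bf 12} (2015). arXiv:1410.7090.

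\bibitem[GY03]{GY03} A.\ G\"oing-Jaeschke and M.\ Yor. A survey and some generalizations of Bessel processes. {\em Bernoulli} {\bf 9} (2003), 313--349.

\bibitem[Har52]{Har52} T.\,E.\ Harris. First passage and recurrence distributions. {\em Trans.\ Amer.\ Math.\ Soc.} {\bf 73} (1952), 471--486.

\bibitem[HMW13]{HMW13} O.\ Hryniv, M.\,V.\ Menshikov and A.\,R.\ Wade. Excursions and path functionals for stochastic processes with asymptotically zero drifts. {\em Stochastic Process.\ Appl.} {\bf 123} (2013). arXiv:1208.0620.

\bibitem[Khi33]{Khi33} A.\ Khinchin. {\em Asymptotische Gesetze der Wahrscheinlichkeitsrechnung.} Springer, Berlin, 1933.

\bibitem[KM11]{KM11} E.\ Kosygina and T.\ Mountford. Limit laws of transient excited random walks on integers. {\em Ann.\ Inst.\ Henri Poincar\'e Probab.\ Stat.} {\bf 47} (2011), 575--600.

\bibitem[KP17]{KP17} E.\ Kosygina and J.\ Peterson. Excited random walks with Markovian cookie stacks. {\em Ann.\ Inst.\ Henri Poincar\'e Probab.\ Stat.} {\bf 53} (2017). arXiv:1504.06280.

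\bibitem[KZ08]{KZ08} E.\ Kosygina and M.\,P.\,W.\ Zerner. Positively and negatively excited random walks on integers, with branching processes. {\em Electron.\ J.\ Probab.} {\bf 13} (2008), 1952--1979.

\bibitem[KZ14]{KZ14} E.\ Kosygina and M.\,P.\,W.\ Zerner. Excursions of excited random walks on integers. {\em Electron.\ J.\ Probab.} {\bf 19} (2014). arXiv:1307.6830.

\bibitem[KOS16]{KOS16} G.\ Kozma, T.\ Orenshtein and I.\ Shinkar. Excited random walk with periodic cookies. {\em Ann.\ Inst.\ Henri Poincar\'e Probab.\ Stat.} {\bf 52} (2016), 1023--1049.

\bibitem[Lam60]{Lam60} J.\ Lamperti. Criteria for the recurrence or transience of stochastic process.~I. {\em J.\ Math.\ Anal.\ Appl.} {\bf 1} (1960), 314--330.

\bibitem[LMW22]{LMW22} C.\,H.\ Lo, M.\,V.\ Menshikov and A.\,R.\ Wade. Strong transience for one-dimensional Markov chains with asymptotically zero drifts. arXiv:2208.12955 (2022).

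\bibitem[Var99]{Var99} N.\,Th.\ Varopoulos. Potential theory in conical domains. {\em Math.\ Proc.\ Cambridge Philos.\ Soc.} {\bf 125} (1999), 335--384.

\end{thebibliography}
\end{document}
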